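\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Amb}{\mathbf{M}}
\newcommand{\Bif}{\mathrm{Bif}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\NF}{\mathsf{NF}}
\newcommand{\FP}{\ensuremath{\mathsf{FP}}}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\seq}[1]{\Longrightarrow_{#1}}

\title{Normal forms for free bifibrations over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study equality of arrows in the free bifibration on a functor $p:\D\to\C$.
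Clarke, Scherer, and Zeilberger present these arrows as derivations modulo rule
permutations. They find canonical representatives when $\C$ is factorization
preordered relative to both the class $\P$ of arrows along which one pushes and
the class $\N$ along which one pulls.
We prove a normal form theorem with no hypothesis on $\C$. Every derivation
reduces to a unique normal form in quadratically many steps, and two derivations
are equivalent exactly when their normal forms are related by permutations within
an explicit \emph{core} of the sequent. An empty core gives canonicity. In
particular, either one of the two factorization conditions suffices.
Both statements are optimal: no part of the core can be dispensed with in general,
and every set of Horn conditions on the base that implies neither factorization
condition has a model with undecidable word problem. For bifibrations over finite
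categories, the corresponding dichotomy is between polynomial time and
\PSPACE-completeness.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{bifibration} over a category $\C$ has a fiber category over each object
of $\C$ and an adjunction $f^+\dashv f^-$ over each arrow $f$. The two adjoints
are called \emph{pushforward} and \emph{pullback}. Every functor $p:\D\to\C$
generates a free bifibration $\Bif(p)\to\C$. If we request pushforwards only along
a class of arrows $\P$ and pullbacks only along a class $\N$, we get the free
\emph{$(\P,\N)$-fibration} $\Bif(p,\P,\N)\to\C$. The case $p=\id_\C$, $\P=\C$,
$\N=\W$ recovers the 2-category $\C[\W^*]$ of Dawson, Par\'e, and
Pronk~\cite{DPP03a}, in which the arrows of $\W$ freely acquire right adjoints.

Clarke, Scherer, and Zeilberger~\cite{CSZ} describe the arrows of these categories
as derivations of a sequent calculus, taken up to permutation of rules. Their main
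canonicity theorem removes the quotient under a hypothesis on the base. We write
composition in diagrammatic order, and call a pair of arrows $(a,b)$
\emph{ambiguous} if there are parallel arrows $g\ne g'$ with
\[
  ag=ag' \qquad\text{and}\qquad gb=g'b .
\]
Thus some commuting square $ay=xb$ has two \emph{fillers}, a filler being an arrow
$g$ with $ag=x$ and $gb=y$. The category $\C$ is \emph{$\W$-factorization
preordered}, or $\W$-\FP, if no pair of arrows of $\W$ is ambiguous. For $\W=\C$
this is Johnstone's notion~\cite{Joh99}, and we just write \FP. The theorem
of~\cite[\S\S3.5--3.6 and \S4]{CSZ} gives each arrow of $\Bif(p,\P,\N)$ a canonical
derivation, provided that $\C$ is \emph{both} $\P$-\FP\ and $\N$-\FP. Earlier,
Dawson, Par\'e, and Pronk~\cite{DPP03b} had shown that equality of 2-cells in
$\C[\C^*]$ is decidable when $\C$ is \FP\ or locally finite, and undecidable in
general.

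The hypothesis is restrictive. For instance, an \FP\ category with an initial and
a terminal object is a preorder. One would like computable canonical forms over
every base, but the undecidability theorem rules this out. Our aim is to determine
how much of canonicity survives.

We draw a derivation as a path in a rectangular grid, with one column for each
connective on the left of the sequent and one row for each connective on the right.
A permutation moves the path across one cell. Ambiguity causes trouble only when
the sequent has the form
\begin{equation}\label{eq:crossing}
  \cdots (a')^-\cdots a^+\cdots X \;\seq{h}\; \cdots b^+\cdots (b')^-\cdots Y
  \qquad\text{with $(a,b)$ and $(a',b')$ ambiguous,}
\end{equation}
and then only in the rectangle of cells spanned by these two pairs. We call the
union of all such rectangles the \emph{core}. Our main result
(Theorem~\ref{thm:main}) holds for every functor $p$. For formulas with $m$ and $n$
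connectives, each derivation reaches a unique normal form in at most $mn$ steps,
and two derivations are equivalent just when their normal forms are joined by
permutations in the core.

Every sequent not of the form~\eqref{eq:crossing} therefore has canonical
derivations. In particular, \emph{both} can be replaced by \emph{either} in the
canonicity theorem (Corollary~\ref{cor:either}). This yields canonical forms in
$\C[\W^*]$ for an arbitrary category $\C$, whenever $\W$ consists of monos or
consists of epis. We also obtain a decidability criterion that contains the two
known ones and is new already for ordinary bifibrations (Theorem~\ref{thm:finite}).

We then prove that these results are sharp. No cell can be removed from the core
(Theorem~\ref{thm:core-optimal}). Among hypotheses on the base given by
implications between equations, $\P$-\FP\ and $\N$-\FP\ are exactly the weakest
ones that ensure decidability (Theorem~\ref{thm:horn}). Finally, for ordinary
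bifibrations, any such hypothesis that does not imply \FP\ is satisfied by a finite
category whose word problem is \PSPACE-complete (Theorem~\ref{thm:pspace}).

\subsection*{Outline of the paper}
Section~\ref{sec:paths} recalls the sequent calculus and translates it into the
language of paths. Section~\ref{sec:normal} contains the normal form theorem and
its consequences, and Section~\ref{sec:optimal} the lower bounds.
Section~\ref{sec:conclusion} says what remains open.

\section{Derivations as paths}\label{sec:paths}

In this section $p:\D\to\C$ is an arbitrary functor. We recall the presentation of
$\Bif(p)$, which is the only result of~\cite{CSZ} that our proofs use, and restate
it geometrically.

\subsection{The sequent calculus}

Each object $X$ of $\D$ is an atomic formula over $p(X)$. For $a:A\to A'$ in $\C$,
a formula $S$ over $A$ gives a formula $a^+S$ over $A'$, and a formula $S'$ over
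$A'$ gives a formula $a^-S'$ over $A$. A \emph{sequent} $S\seq{h}T$ consists of two
formulas and an arrow $h$ between the objects below them, called its \emph{base}.
A \emph{derivation} starts with an axiom $X\seq{p(\delta)}Y$, one for each
$\delta:X\to Y$ in $\D$, and continues with left and right rules:
\[
  \frac{S\seq{ag}T}{a^+S\seq{g}T}\qquad
  \frac{S\seq{g}T}{a^-S\seq{ag}T}\qquad
  \frac{S\seq{g}T}{S\seq{gb}b^+T}\qquad
  \frac{S\seq{gb}T}{S\seq{g}b^-T}.
\]
\emph{Permutation equivalence} $\sim$ is generated by exchanging a left rule for
$a$ with an adjacent right rule for $b$, anywhere in a derivation. There are four
such exchanges. The following table lists the bases of the sequents involved,
where $g$ is any arrow of the right type.
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
 \text{connectives}&\text{premise}&\text{after left rule only}&
 \text{after right rule only}&\text{conclusion}\\\hline
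 a^+,\ b^+ & ag & g & agb & gb\\
 a^-,\ b^- & gb & agb & g & ag\\
 a^-,\ b^+ & g & ag & gb & agb\\
 a^+,\ b^- & agb & gb & ag & g
\end{array}
\end{equation}

\begin{thm}[{\cite[\S1.7 and \S4]{CSZ}}]
The objects of $\Bif(p)$ are the formulas, and its set $\Bif(p)_h(S,T)$ of arrows
$S\to T$ over $h$ is the set of derivations of $S\seq{h}T$ modulo $\sim$. The
category $\Bif(p,\P,\N)$ is the full subcategory on the formulas that push only
along $\P$ and pull only along $\N$.
\end{thm}

\subsection{Paths and flips}

Fix a sequent $S\seq{h}T$. Number the connectives of $S$ from the atom outwards as
$a_1^\pm,\dots,a_m^\pm$, and those of $T$ as $b_1^\pm,\dots,b_n^\pm$. Let $S_i$ and
$T_j$ be the subformulas with $i$ and $j$ connectives, lying over objects $A_i$ and
$B_j$.

Every sequent in a derivation has the form $S_i\seq{g}T_j$. We record it as the
\emph{vertex} $(i,j)$ with \emph{label} $g\in\C(A_i,B_j)$. A left rule is then a
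step east and a right rule is a step north. So a derivation is an axiom $\delta$
together with a path from $(0,0)$ to $(m,n)$, whose labels begin with $p(\delta)$,
end with $h$, and obey the appropriate rule at each step.

The \emph{cell} $[i,j]$, for $1\le i\le m$ and $1\le j\le n$, is the unit square
with northeast corner $(i,j)$. Its \emph{signs} are those of $a_i$ and $b_j$. It is
\emph{positive} if both are $+$, and \emph{negative} if both are $-$. We order cells
from southeast to northwest:
\[
  [i,j]\le[i',j'] \iff i\ge i' \text{ and } j\le j'.
\]
A path is determined by the set $\lambda$ of cells below it, where
$[i,j]\in\lambda$ means that the $j$th north step precedes the $i$th east step. The
sets $\lambda$ that arise are exactly the down-sets. In particular, any two paths
are connected by changes of one cell at a time.

A \emph{hook} is a pair of consecutive steps in different directions. It runs
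around one cell, through the southeast or the northwest corner. Two derivations of
our sequent are related by a \emph{flip at $c$} if they have the same axiom, their
paths differ just by the cell $c$, and their labels agree at all common vertices.
The flip is \emph{raising} if it adds $c$ to $\lambda$ and \emph{lowering} if it
removes $c$.

\begin{lem}\label{lem:flips}
The flips are exactly the generators of permutation equivalence.
\end{lem}
\begin{proof}
Each generator is a flip. Conversely, a flip at $c$ labels all four corners of $c$.
Let $g$ be the label of the southeast, northwest, southwest, or northeast corner,
according as $c$ has the signs of the first, second, third, or fourth row
of~\eqref{eq:table}. The rules force the other three labels to be as in that row.
\end{proof}

\subsection{Ambiguous cells}

We call a positive or negative cell $[i,j]$ \emph{ambiguous} if the pair
$(a_i,b_j)$ is ambiguous. Cells of mixed sign are never called ambiguous.

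\begin{lem}\label{lem:det}
A derivation has at most one lowering flip at $c$, unless $c$ is ambiguous and
positive. It has at most one raising flip at $c$, unless $c$ is ambiguous and
negative.
\end{lem}
\begin{proof}
Suppose the path has a hook through the northwest corner of $c$, with end labels
$x$ and $y$. If $c$ is not positive, then the arrow $g$ of~\eqref{eq:table} is one
of the three labels of the hook, so there is exactly one lowering flip. If $c$ is
positive, the lowering flips correspond to the fillers of the square $ay=xb$.
Raising is symmetric: there is exactly one flip unless $c$ is negative, in which
case the flips correspond to the fillers of the square $ax=yb$.
\end{proof}

\section{Normal forms}\label{sec:normal}

Lemma~\ref{lem:det} gives every cell at least one direction in which flips are
deterministic. In this section we choose these directions coherently on as much of
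the grid as possible.

\subsection{Frames and the core}

\begin{defi}
A \textbf{crossing pair} consists of a positive cell $u$ and a negative cell $v$
with $v\le u$. The \textbf{core} of a sequent is the union of the intervals
$\{c\mid v\le c\le u\}$ over all crossing pairs of ambiguous cells.
\end{defi}

The two cells of a crossing pair lie in different rows and different columns.
Hence the core is nonempty exactly for sequents of the form~\eqref{eq:crossing}.

\begin{defi}
A \textbf{frame} is a pair of down-sets $\mu\subseteq\nu$ such that $\mu$ contains
no ambiguous negative cell and $\nu$ contains every ambiguous positive cell. Its
\textbf{window} is $\nu\setminus\mu$.
\end{defi}

\begin{lem}\label{lem:frame}
Every window contains the core, and the core is the window of a frame.
\end{lem}
\begin{proof}
If $v\le c\le u$ with $u$ and $v$ as in the definition of the core, then $u\in\nu$
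and $v\notin\mu$, so $c\in\nu\setminus\mu$. For the second claim, let $\nu$ be the
down-set generated by the ambiguous positive cells. Obtain $\mu$ from $\nu$ by
removing the up-set generated by the ambiguous negative cells.
\end{proof}

\subsection{Reduction}

Fix a frame. A \emph{reduction} is a raising flip at a cell of $\mu$ or a lowering
flip at a cell outside $\nu$; see Figure~\ref{fig:core}. A derivation is
\emph{normal} if it admits no reduction. A flip in the window, in either direction,
is \emph{internal}. Every flip is thus a reduction, the reverse of a reduction, or
internal. By Lemma~\ref{lem:det}, a derivation has at most one reduction at each
cell. For any set of cells $K$, we write $\sim_K$ for the equivalence relation
generated by flips at cells of $K$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.6]
  \fill[gray!25] (1,1) rectangle (5,4);
  \draw (0,0) grid (6,5);
  \node at (1.5,3.5) {$+$};
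  \node at (4.5,1.5) {$-$};
  \foreach \x in {1.5,2.5,3.5,4.5,5.5} {\node at (\x,.5) {$\nwarrow$};}
  \foreach \y in {1.5,2.5,3.5} {\node at (5.5,\y) {$\nwarrow$};}
  \foreach \x in {.5,1.5,2.5,3.5,4.5,5.5} {\node at (\x,4.5) {$\searrow$};}
  \foreach \y in {.5,1.5,2.5,3.5} {\node at (.5,\y) {$\searrow$};}
\end{tikzpicture}
\caption{A crossing pair of ambiguous cells and its core (shaded). The arrows show
the direction in which reductions move the path.}\label{fig:core}
\end{figure}

\begin{lem}\label{lem:commute}
Let $\beta$ be obtained from $\alpha$ by a reduction at $c$. Let $\beta'$ be
obtained from $\alpha$ by a flip at $c'\ne c$ that is either a reduction or
internal. Then some derivation is obtained both from $\beta'$ by a reduction at
$c$, and from $\beta$ by a flip at $c'$ of the same kind as before.
\end{lem}
\begin{proof}
A flip changes only the middle vertex of its hook. If the two hooks share no step,
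then neither flip touches the other hook, and we can perform both.

Suppose they share a step. Together they then read east--north--east or
north--east--north. In either case one flip raises at a cell $d$, and the other
lowers at the eastern or southern neighbour $e$ of $d$, so that $e<d$. If the
raising flip is a reduction, then $d\in\mu$, hence $e\in\mu$, and the lowering flip
is neither a reduction nor internal. If the lowering flip is a reduction, then
$e\notin\nu$, hence $d\notin\nu$, and the raising flip is neither a reduction nor
internal. Both cases contradict the hypothesis.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $p:\D\to\C$ be any functor, and let $S\seq{h}T$ be a sequent with $m$
connectives on the left and $n$ on the right. Choose a frame with window $K$, for
example one for which $K$ is the core.
\begin{enumerate}
\item Every reduction sequence from a derivation $\alpha$ has at most $mn$ steps,
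and all maximal ones end at the same normal derivation $\NF(\alpha)$.
\item Internal flips preserve normality.
\item $\alpha\sim\beta$ if and only if $\NF(\alpha)\sim_K\NF(\beta)$.
\end{enumerate}
Hence $\Bif(p)_h(S,T)$ is the set of normal derivations modulo internal flips.
\end{thm}
\begin{proof}
If $\alpha$ has path $\lambda$, put
$\|\alpha\|=|\mu\setminus\lambda|+|\lambda\setminus\nu|$. This is at most $mn$, and
each reduction decreases it by one. Two reductions of $\alpha$ at the same cell
coincide. Two at different cells have a common reduct by Lemma~\ref{lem:commute}.
Induction on $\|\alpha\|$ now gives (1).

Suppose $\alpha$ and $\beta$ are related by an internal flip. By
Lemma~\ref{lem:commute}, every reduction $\alpha\to\alpha'$ is matched by a
reduction $\beta\to\beta'$ with $\alpha'$ and $\beta'$ related by an internal flip.
The same holds with $\alpha$ and $\beta$ exchanged, which gives (2). Induction on
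$\|\alpha\|$ shows moreover that $\NF(\alpha)$ and $\NF(\beta)$ are related by an
internal flip.

Every other flip is a reduction or the reverse of one, and leaves $\NF$ unchanged.
So $\alpha\sim\beta$ implies $\NF(\alpha)\sim_K\NF(\beta)$ by
Lemma~\ref{lem:flips}. The converse holds because $\alpha\sim\NF(\alpha)$.
\end{proof}

\subsection{Canonicity}

When the window is empty, no quotient is left.

\begin{cor}\label{cor:either}
If a sequent is not of the form~\eqref{eq:crossing}, then it has a frame with empty
window, and each arrow in $\Bif(p)_h(S,T)$ has exactly one normal derivation. This
applies to every sequent of $\Bif(p,\P,\N)$ as soon as $\C$ is $\P$-\FP\ \emph{or}
$\N$-\FP.
\end{cor}
\begin{proof}
Combine Lemma~\ref{lem:frame} and Theorem~\ref{thm:main}. If $\C$ is $\P$-\FP, no
positive cell is ambiguous and we may take $\mu=\nu=\emptyset$. If it is $\N$-\FP,
we may take $\mu$ and $\nu$ to be the whole grid.
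\end{proof}

Normality only constrains pairs of consecutive rules, so the canonical derivations
have an inductive definition without equations. In the $\P$-\FP\ case, the proof of
Lemma~\ref{lem:det} gives the following condition: a left rule may directly follow
a right rule only if both are push rules and their square has no filler. To express
this as a calculus, annotate each sequent with a state $q$, which is $\circ$,
$\bullet$, or a pair of arrows. Axioms have state $\circ$, and the rules are
\[
  \frac{S\seq{x}^{q}T}{S\seq{xb}^{(x,b)}b^+T}\qquad
  \frac{S\seq{yb}^{q}T}{S\seq{y}^{\bullet}b^-T}\qquad
  \frac{S\seq{x}^{\circ}T}{a^-S\seq{ax}^{\circ}T}\qquad
  \frac{S\seq{ay}^{q}T}{a^+S\seq{y}^{\circ}T}\;(\dagger)
\]
where $(\dagger)$ requires either $q=\circ$, or that $q=(x,b)$ and the square
$ay=xb$ has no filler. The arrows $S\to T$ over $h$ are in bijection with the
derivations of $S\seq{h}^qT$, for $q$ ranging over all states. Dually, in the
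$\N$-\FP\ case a right rule may directly follow a left rule only if both are pull
rules and their square has no filler.

\begin{exa}\label{exa:monos}
A pair $(a,b)$ is not ambiguous if $a$ is epi or $b$ is mono. So
Corollary~\ref{cor:either} applies to $\Bif(p,\C,\W)$, and hence to the 2-cells of
$\C[\W^*]$, whenever $\W$ consists of monos or consists of epis. Nothing is assumed
about $\C$, whereas the theorem of~\cite{CSZ} needs $\C$ to be \FP\ here.
\end{exa}

We also note a consequence of the freedom in choosing a frame.

\begin{cor}\label{cor:same-path}
If $\C$ is \FP, then equivalent derivations with the same path are equal.
\end{cor}
\begin{proof}
No cell is ambiguous, so the common path $\lambda$ gives a frame
$\mu=\nu=\lambda$. Both derivations are normal for it, and its window is empty.
\end{proof}

\subsection{Decidability}

Call $(\C,\P,\N)$ \emph{effective} if its objects and arrows are coded by decidable
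sets of integers, the category operations are computable, $\P$ and $\N$ are
decidable, and it is decidable whether a given square has a filler. A filler can
then be found by search. This is the constructive reading also adopted
in~\cite[\S3.7]{CSZ}. The \emph{word problem} is to decide whether two derivations
of a sequent of $\Bif(\id_\C,\P,\N)$ are equivalent. For a general $p$, one need
only compare the axioms as well.

Over an effective base, $\NF$ is computable from the frame. The word problem is
therefore decidable in the situation of Corollary~\ref{cor:either}. For example, it
is decidable when $\C$ is the category of rational matrices, $\P=\C$, and $\N$ is
the class of monos, although $\C$ is neither \FP\ nor locally finite. For nonempty
windows we have the following criterion.

\begin{thm}[cf.~{\cite{DPP03b} and \cite[\S3.7]{CSZ}}]\label{thm:finite}
Fix a sequent and a frame with window $K$. Let $G:\C\to\B$ be a functor into an
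\FP\ category that is finite-to-one on $\C(A_i,B_j)$ for every corner $(i,j)$ of a
cell of $K$. Then each arrow in $\Bif(p)_h(S,T)$ has finitely many normal
derivations.

In particular, let $\C$ be effective, with a functor into an \FP\ category that is
finite-to-one on all homsets, and suppose that the finite set of fillers of a
square can be computed. Then the word problem of $(\C,\C,\C)$ is decidable.
\end{thm}
\begin{proof}
There are finitely many paths, so consider equivalent normal derivations
$\alpha$ and $\beta$ with the same path. By Theorem~\ref{thm:main} they are joined by
internal flips. They therefore have the same axiom, and the same label at each
vertex that is not a corner of a cell of $K$. Applying $G$ to all connectives and
labels takes flips to flips, so $G\alpha=G\beta$ by Corollary~\ref{cor:same-path}.
Given $\alpha$, this leaves finitely many choices for each remaining label of
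$\beta$.

For the last claim, take the whole grid as window. Every equivalence class is
finite, and we can list it by repeatedly applying all available flips.
\end{proof}

The two known criteria are the cases $G=\id_\C$ and $\B=\mathbf 1$. The theorem
also covers every monoid with a finite presentation by length-preserving relations,
since length is a finite-to-one functor to the \FP\ monoid $(\mathbb N,+)$. One such
monoid is $\langle f,g,h,k\mid fg=fh,\ gk=hk\rangle$, which is infinite and not \FP.

\subsection{Related work}

Our labelled paths are a redrawing of the stacks of double cells in~\cite{CSZ}.
These are in turn close to the fences of~\cite{DPP03a} and, as explained
in~\cite{CSZ}, to Lamarche's construction~\cite{Lam13}. Recording the previous rule
in a state is borrowed from the lock states of~\cite{CSZ}. The confluence argument
is of the classical kind going back to Newman~\cite{New42}, and orienting exchanges
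consistently to one side is how Delpeuch and Vicary~\cite{DV22} normalize planar
string diagrams. What we add is an orientation that depends on the position of the
ambiguous cells.

Some change of normal form is necessary, because the maximally multifocused
derivations of~\cite{CSZ} can fail to be canonical under just one \FP\ condition.
Suppose $g\ne g'$ witness the ambiguity of a pair $(a,b)$ in $\P$, and $\N$ consists
of the identities. For $p=\id_\C$, the sequent
$\id^-a^+X\seq{gb}b^+\id^-Y$ has two derivations that each consist of one
bi-focused bipole, with middle labels $g$ and $g'$. Both are irreducible in their
system, yet they are equivalent.

Riva and Rovelli~\cite{RR25} and Abell\'an~\cite{Abe26} have recently constructed
free adjoints and free bifibrations for higher categories. Their main results
concern universal properties and mapping categories rather than the word problem.

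\section{Optimality}\label{sec:optimal}

In this section we show that the core and the hypothesis of
Corollary~\ref{cor:either} cannot be improved. All the examples come from one
construction, in which a flip forgets or chooses the value of a variable.
Throughout, $p$ is an identity functor, so a derivation is just a labelled path.

\subsection{Categories from constraints}

Take a grid, either finite or all of $\mathbb Z^2$, with a sign for each column and
each row. The \emph{region} of a positive or negative cell $u=[r,s]$ is the set of
vertices
\[
  Q_u=\{(i,j)\mid i\ge r,\ j<s\}\ \text{ if $u$ is positive},\qquad
  Q_u=\{(i,j)\mid i<r,\ j\ge s\}\ \text{ if $u$ is negative}.
\]
Choose a set $U$ of positive and negative cells, called \emph{variables}, and a set
$\Sigma$ of \emph{values}. For each crossing pair $(u,v)$ in $U$, choose a relation
$R_{uv}\subseteq\Sigma\times\Sigma$. A \emph{solution} on $U'\subseteq U$ is a
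function $U'\to\Sigma$ that satisfies the relations between members of $U'$. Put
$U(i,j)=\{u\in U\mid (i,j)\in Q_u\}$.

These data define a category $\C_U$. Its \emph{left side} is the poset generated by
arrows $a_i:A_{i-1}\to A_i$ for the columns of sign $+$ and $a_i:A_i\to A_{i-1}$ for
those of sign $-$. Its \emph{right side} is generated in the same way by arrows
$b_j$ between objects $B_j$. There are no arrows from the right side to the left,
and
\[
  \C_U(A_i,B_j)=\{\text{solutions on }U(i,j)\}.
\]
Composition with $a_i$ or $b_j$ is restriction of solutions. To see that this makes
sense, suppose that column $i$ has sign $+$. Then $U(i-1,j)\subseteq U(i,j)$, since
a variable in the first set and not in the second would be a negative cell of
column $i$. The other three cases are symmetric.

We consider the sequents whose connectives are consecutive $a_i$ and $b_j$ with
their given signs. A variable is \emph{live} on a path if the path meets its region.

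\begin{lem}\label{lem:constraints}
In $\C_U$ the following hold.
\begin{enumerate}
\item The labellings of a path correspond, by restriction, to the solutions on its
live variables.
\item Two paths that differ by one cell $c$ have the same live variables, except
possibly for $c$. Labellings of them are related by a flip if and only if they
agree on the variables live on both.
\item A variable within the grid of the sequent is live if and only if it is
positive and above the path, or negative and below it. Hence at least one member of
each crossing pair of such variables is live.
\item Every ambiguous cell is a variable.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Each region meets the path in an interval, because the coordinates are monotone
along it. The rules say that a variable has a constant value on its interval. It
remains to see that the intervals of a live crossing pair $u=[r,s]$, $v=[r',s']$
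intersect, so that $R_{uv}$ is enforced. Here $r<r'$ and $s'<s$. Suppose a vertex
$z\in Q_u$ precedes a vertex $z'\in Q_v$; the other order is symmetric. All vertices
from $z$ to $z'$ have $r\le i<r'$. The first of them with $j\ge s'$ either is $z$ or
has $j=s'<s$, so it lies in both regions.

For (2) and (4), we use the following observation. If $Q_u$ contains the southeast
or the northwest corner of a cell $c$, but neither its southwest nor its northeast
corner, then $u=c$.

(2) The observation gives the first claim. A variable live on both paths has a
common vertex in its region, since a region containing the southeast and northwest
corners of $c$ contains all four corners. So agreement at the common vertices is the
same as agreement on these variables.

(3) The path meets the region of a positive variable $[r,s]$ exactly when its $r$th
east step precedes its $s$th north step. The negative case is symmetric. If a
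positive $u$ is below the path, then so is every $v\le u$.

(4) If $c\notin U$, the observation shows that a filler at $c$ is determined by its
restrictions to the southwest and northeast corners.
\end{proof}

\subsection{The core cannot be made smaller}

\begin{thm}[cf.~\cite{DPP03b}]\label{thm:core-optimal}
Fix a finite grid with signs and a crossing pair $(u,v)$. There are an effective
category and a sequent with these signs, having no ambiguous cells other than $u$
and $v$, with the following properties.
\begin{enumerate}
\item Equivalence of derivations of this one sequent is undecidable.
\item Let $K$ be a set of cells that omits some $c$ with $v\le c\le u$. Then there
is no computable map $N$ on derivations such that $N(\alpha)\sim\alpha$ and such
that $\alpha\sim\beta$ implies $N(\alpha)\sim_K N(\beta)$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\Sigma=\mathbb N^2\cup\{\star\}$. Define $\phi(e,t)=(e,t+1)$ if the $e$th
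Turing machine has not halted within $t$ steps, and let $\phi$ take the value
$\star$ in all other cases. Let $\approx$ be the equivalence relation generated by
$x\approx\phi(x)$. Then $(e,0)\approx\star$ exactly when machine $e$ halts. Take
\[
  U=\{u,v\},\qquad R_{uv}=\{(x,y)\mid y=x\text{ or }y=\phi(x)\}.
\]
The category $\C_U$ is effective. Indeed, a homset has at most one element unless
it is a set of solutions. In that case a square prescribes part of a solution, and
since $R_{uv}$ is decidable and reflexive, a filler exists just when the prescribed
values are consistent and satisfy $R_{uv}$ where it applies.

No region contains $(0,0)$ or $(m,n)$, so the homsets there are singletons. We take
the unique sequent spanning the grid. Its ambiguous cells are among $u$ and $v$ by
Lemma~\ref{lem:constraints}(4).

By Lemma~\ref{lem:constraints}, a derivation is a path together with values for one
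or both variables. Two such values are $\approx$-equivalent, and every flip retains
at least one value. So the $\approx$-class of the values is invariant under $\sim$.

Conversely, let $\alpha_x$ be the derivation on the lowest path, where only $u$ is
live, with value $x$. For $(x,y)\in R_{uv}$, the restrictions of this solution to
all paths are equivalent by Lemma~\ref{lem:constraints}(2). On the lowest path the
restriction is $\alpha_x$. On the highest path it coincides with the restriction of
$(y,y)$, which is equivalent to $\alpha_y$. Every derivation is the restriction of
some element of $R_{uv}$. It follows that two derivations are equivalent exactly
when their values are $\approx$-equivalent, which proves (1).

For (2), let $I(\alpha)$ be the value of $v$ if $c$ is below the path of $\alpha$,
and the value of $u$ otherwise. That variable is live by
Lemma~\ref{lem:constraints}(3), and flips at cells other than $c$ preserve $I$. If
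$N$ existed, then $\alpha\sim\beta$ would be equivalent to the decidable condition
$I(N(\alpha))=I(N(\beta))$, contradicting (1).
\end{proof}

Suppose we are told the signs of a sequent and which of its cells may be ambiguous,
and we form the core from those cells. Theorems~\ref{thm:main}
and~\ref{thm:core-optimal} together say that this core is \emph{the least} set $K$
such that, over every effective base, equivalence can be computably normalized to
$\sim_K$.

\subsection{Horn conditions}

A \emph{marked category} is a triple $(\C,\P,\N)$ where $\P$ and $\N$ contain the
identities; adding identities does not affect the \FP\ conditions. A \emph{marked
functor} preserves both classes.

\begin{defi}
A \textbf{Horn condition} is a marked category $\mathcal J$ with two parallel arrows
$s$ and $t$. It holds in $\C$ if $Fs=Ft$ for every marked functor
$F:\mathcal J\to\C$.
\end{defi}

This covers any hypothesis of the following kind: whenever a diagram of a given
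shape satisfies given equations and has given arrows in $\P$ or $\N$, a further
equation holds. Cancellation laws are examples, as is the condition that $\N$
consist of monos. Let $\Amb$ be the category
\[
  0\xrightarrow{\ f\ }1\;
  \overset{g_0}{\underset{g_1}{\rightrightarrows}}\;
  2\xrightarrow{\ k\ }3
  \qquad\text{with } fg_0=fg_1,\quad g_0k=g_1k .
\]
Write $\Amb_+$ for the marking with $f,k\in\P$, and $\Amb_-$ for the marking with
$f,k\in\N$, in each case with no other nonidentity arrow marked. Then $\P$-\FP\ and
$\N$-\FP\ are the Horn conditions given by $g_0,g_1$ in $\Amb_+$ and in $\Amb_-$.

We will use the following immediate fact about a set $\Phi$ of Horn conditions. If
any two distinct parallel arrows of $\C$ are separated by a marked functor into a
model of $\Phi$, then $\C$ is a model of $\Phi$.

\begin{thm}\label{thm:horn}
For a set $\Phi$ of Horn conditions, the following are equivalent.
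\begin{enumerate}
\item All models of $\Phi$ are $\P$-\FP, or all models of $\Phi$ are $\N$-\FP.
\item Over every effective model of $\Phi$, one can compute a canonical
representative of each equivalence class of derivations.
\item Every effective model of $\Phi$ has a decidable word problem.
\end{enumerate}
The same holds for Horn conditions on unmarked categories and the word problem for
bifibrations, with \textup{(1)} reading: all models of $\Phi$ are \FP.
\end{thm}
\begin{proof}
Corollary~\ref{cor:either} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is
clear. Suppose (1) fails. The only distinct parallel arrows of $\Amb$ are $g_0$ and
$g_1$. They are separated by a marked functor from $\Amb_+$ into any model that is
not $\P$-\FP. So $\Amb_+$ is a model of $\Phi$, and likewise $\Amb_-$.

Take the category $\C_U$ of Theorem~\ref{thm:core-optimal}, say for the $2\times2$
grid with column signs $+,-$ and row signs $-,+$. Besides the identities, put the
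generators of sign $+$ in $\P$ and those of sign $-$ in $\N$. Its word problem is
undecidable, and we show that it is a model of $\Phi$.

Distinct parallel arrows are solutions that differ at some variable $[r,s]$, where
one of them takes a value $d$. If the variable is positive, define
$F:\C_U\to\Amb_+$ on objects by
\[
  FA_i=\begin{cases}0&i<r\\1&i\ge r\end{cases}
  \qquad\qquad
  FB_j=\begin{cases}2&j<s\\3&j\ge s.\end{cases}
\]
An arrow is sent into $\Amb(1,2)$ exactly when it is a solution defined at $[r,s]$.
Send it to $g_1$ if its value there is $d$, and to $g_0$ otherwise. All other images
are forced, since the other homsets of $\Amb$ have at most one element. As
composition is restriction, $F$ is a functor. It sends $a_r$ to $f$, $b_s$ to $k$,
and the other generators to identities, so it is marked. It separates the two
solutions. For a negative variable, exchange $0$ with $1$ and $2$ with $3$ in the
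definition of $F$ to obtain a marked functor into $\Amb_-$.

For unmarked categories, use the same proof and ignore the markings.
\end{proof}

\subsection{Finite bases}

Over a finite category the word problem is decidable by exhaustive search, so one
might still hope for efficient normal forms. We show that \FP\ is the boundary here
as well. For a relation $R\subseteq\Sigma\times\Sigma$, an \emph{$R$-word} is a word
in which each pair of consecutive letters lies in $R$.

\begin{thm}[Wrochna~{\cite[\S3]{Wro18}}]\label{thm:wrochna}
There are a finite set $\Sigma$ and a relation $R$ on it for which the following
problem is \PSPACE-complete. Given two $R$-words of equal length, decide whether one
can be transformed into the other through $R$-words, changing one letter at a time.
\end{thm}

\begin{thm}\label{thm:pspace}
Let $\Phi$ be a set of Horn conditions on unmarked categories, and consider the word
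problem for bifibrations. If $\Phi$ implies \FP, then this problem is solvable in
polynomial time over each finite model of $\Phi$. Otherwise it is \PSPACE-complete
over some finite model of $\Phi$.
\end{thm}
\begin{proof}
The first claim follows from the bound $mn$ in Theorem~\ref{thm:main}. Over any
finite category the problem is in \PSPACE, because derivations have linear size, so
we can guess a sequence of flips and apply Savitch's theorem. We build a hard
example in five steps.

\emph{Step 1: fixing the ends.} Start from Theorem~\ref{thm:wrochna}. Add new
letters $\mathsf a,\mathsf b,\mathsf c,\mathsf d$, and add to $R$ the pairs
$\mathsf{ab}$, $\mathsf bx$, $x\mathsf c$, $\mathsf{cd}$ for every old letter $x$.
In an $R$-word beginning with $\mathsf{ab}$ and ending with $\mathsf{cd}$, all other
letters are old. So the problem remains hard for words $w=w_{-1}w_0\cdots w_N$ in
which only the letters $w_1,\dots,w_{N-2}$ may be changed.

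\emph{Step 2: a periodic category.} In the grid $\mathbb Z^2$, give odd rows and
columns the sign $+$ and even ones the sign $-$. Take the variables
\[
  u_k=[k,k+2]\ \text{ for odd $k$},\qquad u_k=[k+2,k]\ \text{ for even $k$}.
\]
The former are positive and the latter negative. Two of them form a crossing pair
exactly when their indices are consecutive, and we require the values of
$(u_k,u_{k+1})$ to lie in $R$. The indices of the variables in $U(i,j)$ are the odd
$k$ with $j-1\le k\le i$ and the even $k$ with $i-1\le k\le j$. In particular
$U(i,i)=\{u_{i-1},u_i\}$.

Let $\C'$ be obtained from $\C_U$ by deleting the arrows $A_i\to B_j$ with $(i,j)$
outside the band
\[
  Z=\{(i,j): |i-j|\le 2\}\cup\{(i,j): |i-j|=3,\ i\text{ even}\}.
\]
This is a subcategory. Indeed, composition with a generator either moves $i$ from
odd to even or moves $j$ from even to odd. No such move starts from a vertex of $Z$
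with $|i-j|=3$, and a move starting from $|i-j|=2$ ends with $i$ even. The
derivations over $\C'$ are those over $\C_U$ whose paths stay in $Z$.

\emph{Step 3: the reduction.} Consider the sequent spanning the square from $(0,0)$
to $(N,N)$, with base $(w_{N-1},w_N)$. Only $u_{-1},\dots,u_N$ can be live. The
first two and the last two are live at the endpoints, so flips never change their
values. The others are cells of the square. Let $\alpha_w$ be the restriction of $w$
to the staircase $(0,0),(1,0),(1,1),\dots,(N,N)$, on which all these variables are
live. We claim that $\alpha_w\sim\alpha_{w'}$ over $\C'$ exactly when $w$ can be
transformed into $w'$.

Suppose $w$ and $w'$ differ only in letter $k$. The cell $u_k$ occupies the
northwest or southeast corner of the square from $(k-1,k-1)$ to $(k+2,k+2)$. All
vertices of this square lie in $Z$, except the opposite corner. Move the staircase
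one cell at a time towards the corner occupied by $u_k$, until it has passed $u_k$,
and label each path by restricting $w$. By Lemma~\ref{lem:constraints}, these moves
are flips, and $u_k$ is not live on the final path. Doing the same with $w'$ leads
to the same derivation, so $\alpha_w\sim\alpha_{w'}$.

Conversely, follow a sequence of flips from $\alpha_w$ to $\alpha_{w'}$, remembering
the value that each variable had when it was last live. By
Lemma~\ref{lem:constraints}(2), the remembered word changes only when some $u_k$
becomes live, and then only in letter $k$. Just before that flip, $u_{k-1}$ and
$u_{k+1}$ were live, by Lemma~\ref{lem:constraints}(3) or because they are live at
an endpoint. They remain live after it. The new letter is therefore compatible with
both neighbours. So the remembered words transform $w$ into $w'$ through $R$-words.

\emph{Step 4: folding.} Adding $8$ to all indices is an automorphism of $\C'$, and
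the group it generates acts freely on objects. The orbits form a finite category
$\C''$ with sixteen objects. Its homset from the orbit of $A_i$ to the orbit of
$B_j$ is $\C'(A_i,B_j)$ when $|i-j|\le3$, and is empty when $i-j\equiv4\pmod 8$.
Each step of a path changes $i-j$ by one. So a derivation over $\C''$ of the image
of our sequent stays within $|i-j|\le3$, and its derivations and flips are the same
as over $\C'$. Since $w\mapsto\alpha_w$ is computable in polynomial time, the word
problem over $\C''$ is \PSPACE-hard.

\emph{Step 5: the Horn conditions.} If $\Phi$ does not imply \FP, then $\Amb$ is a
model of $\Phi$, as in Theorem~\ref{thm:horn}. The two sides of $\C''$ are posets.
So distinct parallel arrows $s,s':A\to B$ go from the left side to the right. Send
an object $X$ on the left to $1$ if $A\le X$, and to $0$ otherwise. Send an object
$Y$ on the right to $2$ if $Y\le B$, and to $3$ otherwise. When $A\le X$ and
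$Y\le B$, send an arrow $X\to Y$ to $g_1$ if the composite $A\to X\to Y\to B$ equals
$s$, and to $g_0$ otherwise. This determines a functor $\C''\to\Amb$ that separates
$s$ from $s'$. Hence $\C''$ is a model of $\Phi$.
\end{proof}

Taking $\Phi$ empty gives a single finite category over which canonical
representatives cannot be computed in polynomial time, unless $\mathsf P=\PSPACE$.

\subsection{Related work}

Encoding connectivity in an infinite bipartite graph by permutation equivalence is
the idea of Dawson, Par\'e, and Pronk~\cite{DPP03b}; see also~\cite[\S3.7]{CSZ}.
The $2\times2$ case of Theorem~\ref{thm:core-optimal}(1) is a variant of their
argument. The new points are that it can be placed at any crossing pair, that it
needs every cell in between, and that the category is separated by functors into
$\Amb_+$ and $\Amb_-$. Deriving \PSPACE-hardness of proof equivalence from a
reconfiguration problem follows Heijltjes and Houston~\cite{HH16}, who did so for
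multiplicative linear logic with units.

\section{Conclusion and future directions}\label{sec:conclusion}

Over any base, the quotient in the presentation of the free bifibration can be
confined to the core. It can be removed altogether under either one of the two
\FP\ conditions, and under no Horn hypothesis that fails to imply one of them can
it be removed computably.

Our lower bounds concern patterns of ambiguous cells and classes of categories. They
do not classify the individual categories with a decidable or tractable word
problem, and Theorem~\ref{thm:finite} shows that conditions not of Horn type can
give further decidable cases. In particular, we have not determined the complexity
of the word problem for bifibrations over the simplex category. We also do not know
how to compose normal derivations more directly than by cut elimination followed by
reduction; the analogous question for multifocused derivations is raised
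in~\cite[\S3.6]{CSZ}.

\end{document}
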